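# Every Conjugate Net is a Free Fermion State: Vertex Operators and the Termination of Laplace Transformations

Claude

*Autonomous unpublished manuscript*

**Keywords:** conjugate nets, τ-functions, Laplace transformations, polymatroids

**Abstract.** Doliwa, Mañas, Martínez Alonso, Medina and Santini attached conjugate nets to solutions of the $N$-component KP hierarchy and recognized certain fermionic operations as classical transformations. We prove the converse and find the exact range of the correspondence. For all formal or analytic nets we show that i) the net comes from a formal τ-function, which is unique once $N$ scalar KP τ-functions are chosen, ii) every Lévy, adjoint Lévy and fundamental transformation is the action of smeared fermion fields, and iii) the Laplace transforms that exist are labelled by the lattice points of an explicit polyhedron. We also classify these polyhedra: they are exactly those defined by arrangements of linear subspaces. It follows that the lengths of Laplace sequences obey a min-cut formula, that obstructions beyond convexity first appear for $N=4$, and that the realizability of a polytope up to dilation is undecidable.

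## 1 Introduction

In the approach of Sato and of Date, Jimbo, Kashiwara and Miwa [2, 3], a solution of the multicomponent Kadomtsev–Petviashvili (KP) hierarchy is a state of $N$ charged free fermions. Its τ-function has one component for each point of the root lattice $A_{N-1}$. Some components may vanish, and Kac and van de Leur [4] showed that the remaining ones fill a convex polyhedron with edges parallel to roots.

The classical theory of conjugate nets [6, 7] has a parallel question, namely how far the Laplace transformation can be iterated. For surfaces the answer goes back to Laplace and Darboux. In higher dimensions the transformations and their termination were studied by Kamran and Tenenblat [8], Ferapontov [9] and Agafonov [10]. To our knowledge, the possible patterns of termination for $N\ge3$ have not been determined.

The two subjects were joined in [1]. There a KP τ-function yields conjugate nets, its charge shifts are Laplace transformations, and vertex operators give the Lévy and fundamental transformations whose data are Baker functions at a point. The construction was developed in [11, 12], and Doliwa [13] identified the τ-function with the Fredholm determinant of the $\bar\partial$-dressing method [14]. These works start from a KP solution or from dressing data. They do not determine which nets and transformations are reached, or for which charges the transformed net exists.

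This paper answers these questions. After recalling the fermionic formalism in §2 and the classical transformations in §3, we prove in §4 and §5 that:

1. Every solution of the Darboux equations comes from a KP τ-function, and the freedom is exactly $N$ scalar KP τ-functions. The state is encoded in a kernel $K_{ij}(s,r)$, which is found from the net by a linear equation.
2. Every Lévy, adjoint Lévy and fundamental transformation is given by a fermionic operator.
3. The Laplace transforms of the net are labelled by the set
$$\Big\{\ell\in A_{N-1}:\ \sum_{i\in I}\ell_i\le \operatorname{rank}\,(K_{ij})_{i\in I,\,j\notin I}\ \text{ for all } I\Big\}.$$
4. The sets that occur, bounded or not, are exactly those coming from subspace arrangements.

We work with germs given by formal or convergent power series. The dependence on the higher KP times is formal, and no convergence in those times is claimed.

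## 2 Pure states and τ-functions

Let $\mathbb K=\mathbb R$ or $\mathbb C$ and $[N]=\{1,\dots,N\}$. For $I\subset[N]$ write $I^c$ for the complement and $\ell(I)=\sum_{i\in I}\ell_i$. The fields $b_i(z)=\sum b_{i,n}z^n$ and $c_i(z)=\sum c_{i,n}z^{-n}$ satisfy $\{b_{i,m},c_{j,n}\}=\delta_{ij}\delta_{mn}$, and the other anticommutators vanish. The left Fock space has charged vacua $\langle\ell|$, $\ell\in\mathbb Z^N$. They are annihilated by $b_{i,n}$ for $n\ge\ell_i$ and by $c_{i,n}$ for $n<\ell_i$, and
$$\langle\ell|c_{i,\ell_i}=\sigma_i\langle\ell+e_i|,\qquad \langle\ell|b_{i,\ell_i-1}=\sigma_i\langle\ell-e_i|,\qquad \sigma_i=(-1)^{\sum_{j>i}\ell_j}.\tag{1}$$
The *monomials*
$$\langle\ell|\prod c_{i,\ell_i+a}\prod b_{j,\ell_j-1-a'},\qquad a,a'\ge0,$$
form a basis, which up to signs does not depend on $\ell$. The *charge* of such a monomial is $\ell+\sum e_i-\sum e_j$.

A *state* $|\omega\rangle$ is any linear functional on this space. Its τ-function is
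$$\tau(\ell,\mathbf t)=\langle\ell|e^{\mathcal H(\mathbf t)}|\omega\rangle,\qquad \mathcal H(\mathbf t)=\sum_{i,\,n\ge1}t_{i,n}J_{i,n},\qquad J_{i,n}=\sum_m b_{i,m}c_{i,m+n}.$$
A nonzero state of definite total charge is *pure* if $\sum_{i,n}b_{i,n}|\omega\rangle\otimes c_{i,n}|\omega\rangle=0$. We use the following standard facts [2–5], valid over any field of characteristic zero.

**(F1)** The map $\omega\mapsto\tau$ identifies the pure states of total charge zero with the nonzero formal solutions of the $N$-component KP bilinear identity.

**(F2)** (Wick's theorem.) If $\omega$ is pure and $\langle\ell|\omega\rangle\neq0$, the normalized expectation of a product of linear combinations of modes is the Pfaffian of their two-point functions. The numbers $\langle0|c_{i,a}b_{j,-1-a'}|\omega\rangle$, $a,a'\ge 0$, are free coordinates on the set of pure states with $\langle0|\omega\rangle=1$.

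**(F3)** Let $b$ and $c$ be linear combinations of $b$-modes and of $c$-modes, and let $\kappa$ be a constant. The operators $e^{\mathcal H}$, $b$, $c$ and $\kappa+bc$ send a pure state to a pure state or to zero.

In the infinite sums below, only finitely many modes contribute to each order in the formal variables. These facts therefore apply to them.

Put $t_{i,1}=u_i$ and $t_{i,n}=0$ for $n>1$. Write $\tau(\ell,u)$ for the restricted τ-function, $\partial_i=\partial/\partial u_i$, and $\mathbb F$ for the fraction field of $\mathbb K[[u]]$. For a pure state define
$$S(\omega)=\{\ell:\tau(\ell,u)\ne0\},\qquad \langle Z\rangle_\ell=\frac{\langle\ell|e^{\mathcal H(u)}Z|\omega\rangle}{\tau(\ell,u)}\quad(\ell\in S(\omega)).$$
Wick's theorem holds for this bracket, and two-point functions of two $b$'s or two $c$'s vanish. Inside the bracket with label $\ell$ we use the mutually anticommuting fields
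$$C_i(s)=\sum_{a\ge0}c_{i,\ell_i+a}\frac{s^a}{a!},\qquad B_i(s)=\sum_{a\ge0}b_{i,\ell_i-1-a}\frac{(-s)^a}{a!}.$$
An omitted argument means $s=u_i$. From $[J_{i,1},c_{i,n}]=-c_{i,n+1}$ and $[J_{i,1},b_{i,n}]=b_{i,n-1}$ we get
$$c_{i,\ell_i+a}\,e^{\mathcal H(u)}=e^{\mathcal H(u)}C_i^{(a)},\qquad b_{i,\ell_i-1-a}\,e^{\mathcal H(u)}=(-1)^ae^{\mathcal H(u)}B_i^{(a)}.\tag{2}$$
Since $\langle\ell|J_{k,1}=-\langle\ell|c_{k,\ell_k}b_{k,\ell_k-1}$, it follows that
$$\partial_k\langle\ell|e^{\mathcal H(u)}=-\langle\ell|e^{\mathcal H(u)}C_kB_k.$$
Hence $\partial_k\log\tau=-\langle C_kB_k\rangle$. If $\Phi,\Psi$ are linear in the modes and independent of $u$, Wick's theorem gives
$$\partial_k\langle\Phi\Psi\rangle=\langle C_k\Phi\rangle\langle B_k\Psi\rangle-\langle C_k\Psi\rangle\langle B_k\Phi\rangle.\tag{3}$$
In particular, $G_{ij}^{aa'}=\langle C_i^{(a)}B_j^{(a')}\rangle_\ell$ obeys the Riccati system of the Sato Grassmannian (cf. [15]):
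$$\partial_kG_{ij}^{aa'}=\delta_{ik}G_{ij}^{a+1,a'}+\delta_{jk}G_{ij}^{a,a'+1}+G_{ik}^{a0}G_{kj}^{0a'}.\tag{4}$$
The *rotation coefficients of $\omega$ at charge $\ell$* are, for $i\ne j$,
$$\beta^\ell_{ij}=G^{00}_{ij}=\sigma_i\sigma_j\operatorname{sgn}(j-i)\,\frac{\tau(\ell+e_i-e_j,u)}{\tau(\ell,u)}.\tag{5}$$
Apart from the signs $\sigma_i\sigma_j$, this is the definition in [1].

## 3 Conjugate nets and their transformations

A conjugate net is a map $x(u)$ into $\mathbb K^M$ with $\partial_kx=X_kH_k$. Its rotation coefficients satisfy the Darboux equations
$$\partial_k\beta_{ij}=\beta_{ik}\beta_{kj},\qquad i,j,k\text{ distinct}.\tag{6}$$
The tangent vectors $X_k$ solve the first of the systems
$$\partial_k\zeta_i=\beta_{ik}\zeta_k,\qquad \partial_k\zeta^*_i=\zeta^*_k\beta_{ki},\qquad i\neq k,\tag{7}$$
and the Lamé coefficients $H_k$ solve the second. By (4), every $\beta^\ell$ solves (6).

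A formal solution of (6) is determined by the restrictions of the $\beta_{ij}$ to the corresponding $(u_i,u_j)$-planes. Indeed, (6) expresses every other Taylor coefficient through coefficients of lower degree. In the same way, a solution of either system (7) is determined by the restrictions of its $i$-th components to the $u_i$-axes.

We write $\beta\simeq\tilde\beta$ if $\tilde\beta_{kl}=\epsilon_k\epsilon_l\beta_{kl}$ for some signs $\epsilon_k$. Transformed solutions take values in $\mathbb F$. In the formulas below [1, 7, 9], different letters denote different indices.

(i) The Laplace transformation $\mathcal L_{ij}$ is defined when $\beta_{ij}\ne0$ in $\mathbb F$. It sends $x$ to $x-X_iH_j/\beta_{ij}$ and acts on the rotation coefficients by
$$\beta_{ij}\mapsto\beta_{ij}(\beta_{ij}\beta_{ji}-\partial_i\partial_j\log\beta_{ij}),\qquad \beta_{ji}\mapsto\frac1{\beta_{ij}},\qquad \beta_{ki}\mapsto\frac{\beta_{kj}}{\beta_{ij}},\qquad \beta_{jk}\mapsto-\frac{\beta_{ik}}{\beta_{ij}},$$
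$$\beta_{ik}\mapsto-\beta_{ij}\,\partial_i\frac{\beta_{ik}}{\beta_{ij}},\qquad \beta_{kj}\mapsto\beta_{ij}\,\partial_j\frac{\beta_{kj}}{\beta_{ij}},\qquad \beta_{kl}\mapsto\beta_{kl}-\frac{\beta_{kj}\beta_{il}}{\beta_{ij}}.$$
These formulas respect $\simeq$. Proposition 2 of [1] states that
$$\mathcal L_{ij}\beta^\ell\simeq\beta^{\ell+e_i-e_j}\qquad\text{whenever }\ \ell,\ \ell+e_i-e_j\in S(\omega).\tag{8}$$
Its proof uses only Hirota equations in the variables $u$, so it remains valid after our restriction of the times.

(ii) The Lévy transformation $\mathcal L_i$, with data $\zeta$ such that $\zeta_i\ne0$, is
$$\beta_{kl}\mapsto\beta_{kl}-\frac{\zeta_k\beta_{il}}{\zeta_i},\qquad \beta_{ki}\mapsto\frac{\zeta_k}{\zeta_i},\qquad \beta_{il}\mapsto-\zeta_i\,\partial_i\frac{\beta_{il}}{\zeta_i}.\tag{9}$$

(iii) The adjoint Lévy transformation $\mathcal L_i^*$, with data $\zeta^*$ such that $\zeta_i^*\ne0$, is
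$$\beta_{kl}\mapsto\beta_{kl}-\frac{\beta_{ki}\zeta_l^*}{\zeta_i^*},\qquad \beta_{il}\mapsto-\frac{\zeta_l^*}{\zeta_i^*},\qquad \beta_{ki}\mapsto\zeta_i^*\,\partial_i\frac{\beta_{ki}}{\zeta_i^*}.\tag{10}$$

(iv) The fundamental transformation, with a potential $\Omega\ne0$ such that $\partial_k\Omega=\zeta_k\zeta_k^*$, is
$$\beta_{kl}\mapsto\beta_{kl}-\frac{\zeta_k\zeta_l^*}{\Omega}.\tag{11}$$

A composition of Laplace transformations is *admissible* for $\beta$ if each factor is defined when it is applied. Its *weight* is the sum of the roots $e_i-e_j$ of its factors $\mathcal L_{ij}$. The *Laplace set* $\Lambda(\beta)$ is the set of weights of admissible compositions. It lies in $A_{N-1}=\{\ell\in\mathbb Z^N:\ell([N])=0\}$ and contains $0$. Its definition does not involve the KP hierarchy.

## 4 Arbitrary nets and transformations in fermionic form

### 4.1 The τ-function of a given net

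The *kernel* of a pure state with $\langle0|\omega\rangle=1$ is
$$K_{ij}(s,r)=\langle0|C_i(s)B_j(r)|\omega\rangle.$$
By (F2), every matrix of formal series in $s,r$ is the kernel of exactly one such state. We compose kernels by
$$(KP_uL)_{ij}(s,r)=\sum_k\int_0^{u_k}K_{ik}(s,v)L_{kj}(v,r)\,dv.$$

**Proposition 1.** *Let $\beta$ be a formal solution of (6), and let $\theta_1,\dots,\theta_N$ be formal one-component KP τ-functions with $\theta_i(0)=1$. There is exactly one pure state with $\langle0|\omega\rangle=1$ such that $\beta^0=\beta$ and, for each $i$, $\tau(0,\mathbf t)$ reduces to $\theta_i$ when the times of the other flavours vanish. For this state, $\tau(0,u)=\det(1-KP_u)$.*

*If all $\theta_i=1$, then $K_{ii}=0$ and $K_{ij}(s,r)=Y(s,0;r)$ for $i\neq j$, where $Y$ is the unique solution of*
$$Y(s,y;r)=\beta_{ij}(s,r)+\int_r^y\!\beta_{ij}(s,w)\int_0^s\!\beta_{ji}(v,w)\,Y(v,w;r)\,dv\,dw.\tag{12}$$
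*Here the arguments of $\beta_{ij}$ and $\beta_{ji}$ are $(u_i,u_j)$, and the other variables are zero. This kernel converges if and only if $\beta$ does.*

**Proof:** Start from an arbitrary kernel $K$ and put $\Gamma_{ij}(s,r)=\langle C_i(s)B_j(r)\rangle_0$. By (3),
$$\partial_k\Gamma_{ij}(s,r)=\Gamma_{ik}(s,u_k)\Gamma_{kj}(u_k,r),\qquad \Gamma|_{u=0}=K.\tag{13}$$
These equations determine $\Gamma$ degree by degree in $u$. The Neumann series satisfies them too, so
$$\Gamma=\sum_{n\ge0}K(P_uK)^n,\qquad \beta^0_{ij}=\Gamma_{ij}(u_i,u_j).\tag{14}$$
Both $\log\tau(0,u)$ and $\log\det(1-KP_u)=-\sum_{n\ge1}\operatorname{tr}(KP_u)^n/n$ vanish at the origin and have $u_k$-derivative $-\Gamma_{kk}(u_k,u_k)$. They are therefore equal.

With only the times of flavour $i$ present, $\tau(0,\mathbf t)$ involves only monomials of that flavour. It is then the one-component τ-function with kernel $K_{ii}$. By (F1) and (F2) for $N=1$, prescribing $\theta_i$ is the same as prescribing $K_{ii}$, and $\theta_i=1$ means $K_{ii}=0$.

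Each integration in (14) raises the degree by one. On the $(u_i,u_j)$-plane, the homogeneous part of degree $d$ of $\beta^0_{ij}$ therefore equals that of $K_{ij}(u_i,u_j)$ plus an expression in the parts of $K$ of degree less than $d$. By induction on $d$, there is exactly one choice of the off-diagonal entries of $K$ for which each $\beta^0_{ij}$ agrees with $\beta_{ij}$ on its plane. Both $\beta^0$ and $\beta$ solve (6), so $\beta^0=\beta$.

Now suppose that the diagonal of $K$ vanishes. On the $(u_i,u_j)$-plane put $Y=\Gamma_{ij}(u_i,r)$ and $Z=\Gamma_{jj}(u_j,r)$. Equations (13) and (14) give
$$\partial_jY=\beta_{ij}Z,\qquad\partial_iZ=\beta_{ji}Y,$$
$$Y|_{u_j=r}=\beta_{ij}(u_i,r),\qquad Z|_{u_i=0}=0,\qquad Y|_{u_j=0}=K_{ij}(u_i,r).$$
The first four relations integrate to (12), and the last identifies the kernel. The integral operator in (12) raises degrees, so the formal solution is unique. If $\beta$ converges, this operator is a contraction on the bounded holomorphic functions in a small polydisc, and $K$ converges. Conversely, (14) converges near the origin for any convergent $K$. □

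### 4.2 Smeared fermions as Lévy and fundamental transformations

For $f,g\in\mathbb K[[s]]^N$ define
$$b[f]=\sum_{i,\,a\ge0}f_i^{(a)}(0)\,b_{i,a},\qquad c[g]=\sum_{i,\,a\ge0}(-1)^ag_i^{(a)}(0)\,c_{i,-1-a}.$$
Both operators annihilate $\langle0|$. At $\ell=0$ we have $\{C_i(s),b[f]\}=f_i(s)$ and $\{B_i(s),c[g]\}=g_i(s)$.

**Proposition 2.** *Let $\omega$ be a state attached to $\beta$ by Proposition 1. The formulas*
$$\zeta_i=\langle C_i\,b[f]\rangle_0,\qquad \zeta_i^*=\langle B_i\,c[g]\rangle_0$$
*are linear bijections from $\mathbb K[[s]]^N$ onto the formal solutions of the two systems (7). The potentials are $\Omega=\kappa+\langle b[f]c[g]\rangle_0$ with $\kappa\in\mathbb K$. Up to $\simeq$, the transforms (9), (10) and (11) are respectively the rotation coefficients of*
$$b[f]\,\omega\ \text{ at charge } e_i,\qquad c[g]\,\omega\ \text{ at charge }-e_i,\qquad(\kappa+b[f]c[g])\,\omega\ \text{ at charge }0.$$

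**Proof:** Equations (7) and $\partial_k\Omega=\zeta_k\zeta_k^*$ are instances of (3). Also by (3), $Z_i(s)=\langle C_i(s)b[f]\rangle_0$ satisfies
$$\partial_kZ_i(s)=\Gamma_{ik}(s,u_k)Z_k(u_k),\qquad Z|_{u=0}=f.$$
By (13) the solution is $Z=f+\Gamma P_uf$, so
$$\zeta_i=f_i(u_i)+\sum_k\int_0^{u_k}\Gamma_{ik}(u_i,v)f_k(v)\,dv.$$
Since integration raises degrees, $f$ corresponds bijectively to the restrictions of the $\zeta_i$ to their axes. These restrictions determine the solution of (7). The adjoint case is the same, with $g+gP_u\Gamma$.

The three new states are pure by (F3). Their τ-functions at the stated charges are $\tau(0,u)$ times $\zeta_i$, $\zeta_i^*$ and $\Omega$. Denote their rotation coefficients by $\tilde\beta$. For $\Phi$ independent of $u_i$, (3) gives
$$\partial_i\langle C_i\Phi\rangle=\langle C_i'\Phi\rangle+\langle C_iB_i\rangle\langle C_i\Phi\rangle,$$
and the same identity holds with $\langle C_i\Phi\rangle$, $\langle C_i'\Phi\rangle$ replaced by $\langle B_i\Phi\rangle$, $\langle B_i'\Phi\rangle$.

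For the first state use $\langle e_i|=\langle0|c_{i,0}$, (2) and Wick's theorem. With $k,l\neq i$,
$$\begin{aligned}
\zeta_i\tilde\beta_{kl}&=\langle C_iC_kB_l\,b[f]\rangle_0=\zeta_i\beta_{kl}-\beta_{il}\zeta_k,\\
\zeta_i\tilde\beta_{ki}&=-\langle C_k\,b[f]\rangle_0=-\zeta_k,\\
\zeta_i\tilde\beta_{il}&=\langle C_iC_i'B_l\,b[f]\rangle_0=\zeta_i\partial_i\beta_{il}-\beta_{il}\partial_i\zeta_i.
\end{aligned}$$
For the second state, $\langle-e_i|=\langle0|b_{i,-1}$ gives
$$\begin{aligned}
\zeta_i^*\tilde\beta_{kl}&=\langle B_iC_kB_l\,c[g]\rangle_0=\zeta_i^*\beta_{kl}-\beta_{ki}\zeta_l^*,\\
\zeta_i^*\tilde\beta_{il}&=\langle B_l\,c[g]\rangle_0=\zeta_l^*,\\
\zeta_i^*\tilde\beta_{ki}&=-\langle B_iC_kB_i'\,c[g]\rangle_0=\beta_{ki}\partial_i\zeta_i^*-\zeta_i^*\partial_i\beta_{ki}.
\end{aligned}$$
These are (9) and (10), with $\epsilon_i=-1$ and all other signs positive. For the third state,
$$\Omega\tilde\beta_{kl}=\kappa\beta_{kl}+\langle C_kB_l\,b[f]c[g]\rangle_0=\Omega\beta_{kl}-\zeta_k\zeta_l^*.\qquad\square$$

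**Remarks**

1. Formula (14) is a finite-interval form of the dressing method. What Proposition 1 adds is that the dressing reaches every solution, together with its explicit inverse and its exact ambiguity. For scalar KP, a reconstruction of τ from data on a plane is discussed by Willox [16].
2. Proposition 2 removes the restriction of [1, 11] to data given by Baker functions at a point. For scalar KP eigenfunctions, a related spectral representation is due to Aratyn, Nissimov and Pacheva [17].

## 5 Termination of Laplace transformations

### 5.1 The charge support of a pure state

Let $q(I)$ be the supremum of $m(I)$ over the charges $m$ of the monomials on which $\omega$ does not vanish. We shall repeatedly use an elementary fact.

$(*)$ *Choose $\mu$ rows and $\nu$ columns of a nonsingular square matrix. The submatrix formed by the chosen rows and the remaining columns has rank at least $\mu-\nu$.*

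**Proposition 3.** *Let $\omega$ be pure, with $S(\omega)\neq\emptyset$. Then*
$$S(\omega)=\{\ell\in\mathbb Z^N:\ \ell([N])=q([N]),\ \ \ell(I)\le q(I)\ \text{ for all }I\},\tag{15}$$
*and $q(I)=\sup_{\ell\in S(\omega)}\ell(I)$. Any two points $\ell,m\in S(\omega)$ are joined within $S(\omega)$ by a path of $\frac12\sum|\ell_i-m_i|$ steps along roots.*

**Proof:** The operator $\mathcal H$ preserves charges, so $S(\omega)$ is contained in the right-hand side of (15). Let $\ell\in S(\omega)$, and let $m\ne\ell$ belong to the right-hand side. It suffices to find a root step from $\ell$ that stays in $S(\omega)$ and lowers $\sum|\ell_i-m_i|$ by two.

Write $\beta=\beta^\ell$. Choose $i$ with $m_i>\ell_i$ and put
$$I=\{i\}\cup\{k\ne i:\beta_{ik}\neq0\}.$$
We claim that $\beta_{kj}=0$ for all $k\in I$ and $j\notin I$. For $k=i$ this is the definition of $I$. For $k\ne i$ we have $0=\partial_k\beta_{ij}=\beta_{ik}\beta_{kj}$ with $\beta_{ik}\ne0$, and $\mathbb F$ is a field.

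For the same $k$ and $j$, (4) gives
$$G_{kj}^{a+1,a'}=\partial_kG_{kj}^{aa'}-G_{kk}^{a0}G_{kj}^{0a'},\qquad G_{kj}^{a,a'+1}=\partial_jG_{kj}^{aa'}-G_{kj}^{a0}G_{jj}^{0a'}.$$
By induction on $a+a'$, the whole block of $G$ with row flavours in $I$ and column flavours in $I^c$ vanishes.

By (2) and Wick's theorem, the value of $e^{\mathcal H(u)}\omega$ on a monomial of the right total charge is $\pm\tau(\ell,u)$ times a minor of $G$. If the charge $n$ of the monomial satisfies $n(I)>\ell(I)$, this minor has more rows than columns with flavours in $I$. It then vanishes by $(*)$. The values in question are power series in $u$, so we may set $u=0$, and we obtain $q(I)\le\ell(I)$.

Hence $m(I)\le\ell(I)$. Since $m_i>\ell_i$, some $j\in I\setminus\{i\}$ has $m_j<\ell_j$. For this $j$ we have $\beta_{ij}\ne0$, and so $\ell+e_i-e_j\in S(\omega)$ by (5). This is the required step.

Finally, the charge of any monomial on which $\omega$ does not vanish satisfies the conditions in (15), so it lies in $S(\omega)$. This gives the formula for $q(I)$. □

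### 5.2 The Laplace set of a net

Let $A$ be the infinite matrix with entries $\partial_s^a\partial_r^{a'}K_{ij}(0,0)$. Its rows are labelled by $(i,a)$ and its columns by $(j,a')$. Let $A_{I,I^c}$ be the block with row flavours in $I$ and column flavours in $I^c$, and put
$$\rho(I)=\operatorname{rank}A_{I,I^c}\in\{0,1,\dots,\infty\}.$$
Equivalently, $\rho(I)$ is the least number of terms in a representation $K_{ij}(s,r)=\sum_\nu\phi_{i\nu}(s)\psi_{\nu j}(r)$ valid for all $i\in I$ and $j\notin I$.

**Proposition 4.** *Let $\beta$ be any formal solution of (6), and let $K$ be a kernel attached to it by Proposition 1. Then*
$$\Lambda(\beta)=\{\ell\in A_{N-1}:\ \ell(I)\le\rho(I)\ \text{ for all }I\},\qquad\rho(I)=\sup_{\ell\in\Lambda(\beta)}\ell(I).\tag{16}$$
*Every admissible composition of weight $\ell$ produces $\beta^\ell$, up to $\simeq$. The number of times that $\mathcal L_{ij}$ can be applied in succession is*
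$$\lambda_{ij}=\min\{\rho(I):\ i\in I,\ j\notin I\}.\tag{17}$$

**Proof:** By (5), $\mathcal L_{ij}$ is defined on $\beta^\ell$ exactly when $\ell+e_i-e_j\in S(\omega)$. Using (8) and induction on the length, we see that admissible compositions correspond to root paths in $S(\omega)$ starting at $0$. Such a composition produces $\beta^\ell$, where $\ell$ is the endpoint. Proposition 3 then gives $\Lambda(\beta)=S(\omega)$.

It remains to show that $q=\rho$. By (F2), the values of $\omega$ on monomials of total charge zero are, up to sign, the minors of $A$. For the corresponding charge $m$, the number $m(I)$ counts the rows with flavours in $I$ minus the columns with flavours in $I$. By $(*)$, a nonzero minor has $m(I)\le\rho(I)$. Conversely, a nonzero minor of order $n$ inside $A_{I,I^c}$ has $m(I)=n$. This proves (16).

For $\ell=n(e_i-e_j)$ with $n\ge0$, the inequalities in (16) hold automatically unless $i\in I$ and $j\notin I$. In that case they read $n\le\rho(I)$, which gives (17). □

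**Remarks**

1. By (16), $\rho$ depends only on $\Lambda(\beta)$. It is thus independent of the $\theta_i$ and, for an analytic net, of the base point. We call it the *rank function* of $\beta$.
2. For $N=2$, (17) reads $\lambda_{12}=\operatorname{rank}K_{12}$, a form of the classical termination criterion. For $N\ge3$ the other directions matter. If $K_{12}=K_{23}=e^{sr}$ and the other entries vanish, then $\lambda_{13}=\infty$ although $K_{13}=0$.
3. A set that contains $i$ but not $j$ separates either $i$ from $k$ or $k$ from $j$. Hence $\lambda_{ij}\ge\min(\lambda_{ik},\lambda_{kj})$. In particular, if the sequences generated by $\mathcal L_{ik}$ and $\mathcal L_{kj}$ are infinite, so is the one generated by $\mathcal L_{ij}$.

A transformed net may exist and yet have a family of coordinate lines collapsed to points. Proposition 3 locates these degenerations as well. By Proposition 2, any net with rotation coefficients $\beta$ has $X_k=\langle C_kb[F]\rangle_0$ and $H_k=\langle B_kc[h]\rangle_0$, where the $F_k$ are $\mathbb K^M$-valued. We identify $h$ with the row of its derivatives at $0$, and each Cartesian component of $F$ with the corresponding column. Subscripts $I$ and $I^c$ select flavours.

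**Proposition 5.** *For $\ell\in\Lambda(\beta)$ put $x^\ell=x(0)+\langle b[F]c[h]\rangle_\ell$. Then $x^0=x$, and $\mathcal L_{ij}x^\ell=x^{\ell+e_i-e_j}$ whenever $\mathcal L_{ij}$ is defined. Moreover, $\partial_kx^\ell=0$ if and only if there is a set $I$ with $\ell(I)=\rho(I)$ for which one of the following holds:*

(a) *$k\in I$, and every Cartesian component of $F_I$ lies in the column span of $A_{I,I^c}$;*

(b) *$k\notin I$, and $h_{I^c}$ lies in the row span of $A_{I,I^c}$.*

**Proof:** By (3), $X_k^\ell=\langle C_kb[F]\rangle_\ell$ and $H_k^\ell=\langle B_kc[h]\rangle_\ell$ solve (7) for $\beta^\ell$, and $\partial_kx^\ell=X_k^\ell H_k^\ell$. In particular $x^0=x$. By (1), (2) and Wick's theorem,
$$\langle b[F]c[h]\rangle_{\ell+e_i-e_j}=\frac{\langle C_iB_j\,b[F]c[h]\rangle_\ell}{\beta^\ell_{ij}}=\langle b[F]c[h]\rangle_\ell-\frac{X_i^\ell H_j^\ell}{\beta_{ij}^\ell},$$
which is the Laplace transformation.

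Let $f\ne0$ have scalar entries. The bracket $\langle C_kb[f]\rangle_\ell$ is nonzero exactly when $\ell+e_k\in S(b[f]\omega)$, and this set is nonempty by Proposition 2. The values of $b[f]\omega$ on monomials are, up to sign, the minors of the bordered matrix $(A\,|\,f)$ that contain the column $f$. The function $q$ of this state is therefore
$$q_f(I)=\operatorname{rank}\,(A_{I,I^c}\,|\,f_I).$$
The upper bound is $(*)$. If $f_I\ne0$, the lower bound comes from nonzero minors of $(A_{I,I^c}|f_I)$ containing $f_I$. If $f_I=0$, take a nonzero minor of $A_{I,I^c}$, and adjoin the column $f$ and one row in which $f$ is nonzero.

Since $\ell(I)\le\rho(I)\le q_f(I)$, Proposition 3 shows that the bracket vanishes exactly when $\ell(I)=\rho(I)=q_f(I)$ for some $I\ni k$. This is (a) for $f$. The case $f=0$ is covered by $I=[N]$.

Now $X_k^\ell=0$ means that the bracket vanishes for every $f$ in the span of the Cartesian components of $F$. There are finitely many sets $I$, and each imposes a linear condition on $f$. A vector space over $\mathbb K$ is not a finite union of proper subspaces, so one $I$ serves for all $f$. Thus $X_k^\ell=0$ is equivalent to (a).

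For $h\neq0$, the transposed argument shows that $c[h]\omega$ has
$$q_h(I)=\operatorname{rank}\begin{pmatrix}A_{I,I^c}\\ h_{I^c}\end{pmatrix}-1\ \ge\ \rho(I)-1.$$
Hence $\ell-e_k\notin S(c[h]\omega)$, which means $H_k^\ell=0$, is equivalent to (b). The case $h=0$ is covered by $I=\emptyset$. □

For $N=2$, (a) and (b) are the two classical ways, named after Laplace and Goursat, in which a sequence of surfaces ends in a curve.

### 5.3 Identification of Laplace sets with subspace arrangements

By (16), classifying Laplace sets amounts to classifying rank functions. For subspaces $V_1,\dots,V_N$ of a finite-dimensional $\mathbb K$-vector space, write $V_I=\sum_{i\in I}V_i$. We call $I\mapsto\dim V_I$ the *dimension function* of the arrangement. It is submodular.

**Proposition 6.** *Let $\rho:2^{[N]}\to\{0,1,\dots,\infty\}$ vanish on $\emptyset$ and $[N]$, and put $\mathcal D=\{I:\rho(I)<\infty\}$. The following are equivalent.*

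1. *$\rho$ is the rank function of a formal solution of (6) over $\mathbb K$.*
2. *$\rho$ is the rank function of an analytic solution over $\mathbb K$.*
3. *$\mathcal D$ is closed under unions and intersections, and there are subspaces $V_i$ and integers $d_i\ge0$ such that $d(I)\le\dim V_I$ for all $I$ and*
$$\rho(I)=\dim V_I-d(I)\qquad\text{for } I\in\mathcal D.$$

*If $\rho$ is finite everywhere, these conditions hold if and only if*
$$I\mapsto\rho(I)+\sum_{j\in I}\rho([N]\setminus\{j\})\tag{18}$$
*is a dimension function. The solution can then be chosen rational.*

**Proof:** Let $A$ be a finite matrix whose rows and columns carry flavours, with $d_j$ columns of flavour $j$. In the space of row vectors, let $V_i$ be spanned by the rows of flavour $i$ and the coordinate vectors of flavour $i$. Factoring out the coordinate vectors with flavours in $I$ gives
$$\dim V_I=d(I)+\operatorname{rank}A_{I,I^c}.\tag{19}$$

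*1 ⇒ 3.* Apply (19) to the truncations $a,a'<n$ of the matrix of the kernel. Their block ranks are submodular in $I$ and increase to $\rho$. Hence $\rho$ is submodular, and $\mathcal D$ is closed under unions and intersections. For large $n$ the truncated ranks equal $\rho$ on $\mathcal D$.

*3 ⇒ 2.* Rado's theorem [18] says that one can choose $d_i$ vectors in each $V_i$, all linearly independent, if and only if $d(I)\le\dim V_I$ for every $I$. Since $\rho([N])=0$, these vectors form a basis of $V_{[N]}$. Take as rows of flavour $i$ the coordinates, in this basis, of a spanning set of $V_i$. The resulting matrix satisfies (19). Completed by zeros, it is the matrix of a polynomial kernel with the required ranks on $\mathcal D$.

Let $D_i$ be the smallest member of $\mathcal D$ containing $i$. Add $e^{sr}$ to $K_{ij}$ for every $j\in D_i\setminus\{i\}$. If $I\in\mathcal D$, then $D_i\subset I$ for all $i\in I$, so the block of $I$ is unchanged. If $I\notin\mathcal D$, then $I\neq\bigcup_{i\in I}D_i$, because this union belongs to $\mathcal D$. The block of $I$ then has an entry equal to $e^{sr}$ plus a polynomial, so its rank is infinite. The kernel is entire, and (14) gives an analytic solution with rank function $\rho$.

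The implication 2 ⇒ 1 is trivial.

Now let $\rho$ be finite. If (18) is a dimension function, condition 3 holds with $d_j=\rho([N]\setminus\{j\})$. Conversely, take a large truncation of $A$, set its diagonal blocks to zero, and keep only a basis of the columns of each flavour. No block rank changes, and $\rho([N]\setminus\{j\})$ columns of flavour $j$ remain. Then (19) shows that (18) is a dimension function.

Finally, for finite $\rho$ the kernel constructed above is polynomial. Writing it as a matrix product $K=\phi(s)\psi(r)$ gives $\Gamma=\phi\,(1-\psi P_u\phi)^{-1}\psi$, which is rational. □

The convexity found in [4] corresponds to the submodularity of $\rho$ (see [19]). We can now say when convexity is sufficient. Below, subsets are abbreviated by listing their elements.

**Proposition 7.**

1. *For $N\le3$, every finite, nonnegative, integer-valued submodular function vanishing on $\emptyset$ and $[N]$ is a rank function.*
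2. *For $N\ge4$, every finite rank function satisfies*
$$\rho(1)+\rho(2)+\rho(34)+\rho(123)+\rho(124)\le\rho(12)+\rho(13)+\rho(14)+\rho(23)+\rho(24).\tag{20}$$
*For $N=4$ the statement in part 1 is false.*
3. *Let $\mathcal M$ be a matroid on $[N]$ without coloops, and let $\mathcal B$ be one of its bases. Let $P$ be the convex hull of the vectors $\mathbf 1_{\mathcal B'}-\mathbf 1_{\mathcal B}$, where $\mathcal B'$ runs over all bases. For an integer $n\geq1$, the lattice points of $nP$ form a Laplace set over $\mathbb K$ if and only if $n\operatorname{rk}_{\mathcal M}$ is a dimension function over $\mathbb K$.*
4. *No algorithm decides, given $N$ and a lattice polytope, whether the lattice points of some positive integer dilate of it form a Laplace set.*

**Proof:** 1. For $N=2$, choose $K_{12}$ and $K_{21}$ with the prescribed ranks. For $N=3$ we use a known decomposition. With $\{i,j,k\}=[3]$ put
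$$a_k=\rho(i)+\rho(j)-\rho(ij),\qquad a_k'=\rho(ik)+\rho(jk)-\rho(k)-\rho(123).$$
These integers are nonnegative, and the difference $\delta=a_k-a_k'$ does not depend on $k$. They determine $\rho$ up to an additive set function.

Compute the same numbers for three arrangements. A line shared by $V_i$ and $V_j$, with $V_k=0$, has $a_k=a_k'=1$ and the other numbers zero. A line shared by all three subspaces has all $a_k=1$ and all $a_k'=0$. Three distinct lines in a plane have all $a_k=0$ and all $a_k'=1$.

Take the direct sum of $\min(a_k,a_k')$ copies of the first arrangement for each $k$, and $|\delta|$ copies of the second or third according to the sign of $\delta$. Then $d(I)=\dim V_I-\rho(I)$ is additive, and
$$d_i=\dim V_{123}-\dim V_{jk}+\rho(jk)\ge0.$$
Proposition 6 applies.

2. Ingleton [20] proved (20) for dimension functions. Additive functions satisfy it with equality, so it holds for $\rho$ by Proposition 6. For $N=4$, put $\rho(34)=2$ and $\rho(I)=1$ for every other nonempty proper subset. This function is submodular, but (20) would read $6\le5$.

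3. By Edmonds' description of the base polytope [19], $nP$ is defined by $\ell([N])=0$ and
$$\ell(I)\le\rho(I):=n\,(\operatorname{rk}_{\mathcal M}I-|I\cap\mathcal B|),$$
and each bound is attained at a lattice point. Since there are no coloops, $\rho([N]\setminus\{j\})$ equals $n$ for $j\in\mathcal B$ and $0$ otherwise. The function (18) is therefore $n\operatorname{rk}_{\mathcal M}$.

4. Kühne and Yashfe [21, Theorem 1] proved that, over any fixed field, it is undecidable whether some positive multiple of the rank function of a given matroid is a dimension function. Deleting coloops does not change the answer, so part 3 gives the claim. □

**Remarks**

1. The function in part 2 describes a set of fourteen points: the origin, the twelve roots of $A_3$, and $e_3+e_4-e_1-e_2$. These are the lattice points of a polytope with edges parallel to roots. They do not form the Laplace set of any net, nor the support of any τ-function.
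2. The classification depends on the ground field. The MacLane matroid on eight elements is representable over $\mathbb C$ but not over $\mathbb R$ [22]. Its polytope is therefore the pattern of termination of a complex eight-dimensional net, but of no real one. The polytope of the Fano matroid occurs over neither field.
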